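# A short proof of long range scattering without loss of regularity for the Wave–Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo solved the final state problem for the three-dimensional Wave–Schrödinger system with large Schrödinger data and vanishing wave data. In their theorem the data, the solution and the convergence all lie in the same space $FH^\rho$, $1<\rho<3/2$. We give a short, self-contained proof of the whole theorem: existence, continuous dependence, the converse and uniqueness. The energy estimates for the renormalized amplitude are replaced by an elementary almost conservation law for the mass in each dyadic frequency shell. The proof covers every $\rho>1$.

## 1. Introduction

### 1.1. The theorem

Let $\omega=(-\Delta)^{1/2}$ on $\mathbb R^3$. The Wave–Schrödinger system $i\partial_tu+\frac12\Delta u=-Au$, $\Box A=|u|^2$, with vanishing asymptotic data for $A$, is

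$$
i\partial_tu+\tfrac12\Delta u=-Au,\qquad A(t)=\int_t^\infty\omega^{-1}\sin(\omega(t'-t))\,|u(t')|^2\,dt'. \tag{1}
$$

Let $F$ be the unitary Fourier transform, $U(t)=e^{it\Delta/2}$ and $\tilde u(t)=U(-t)u(t)$. The space $FH^\rho$ has norm $\|\langle x\rangle^\rho u\|_{L^2}$. A *solution on* $[T_\infty,\infty)$ is a distributional solution of (1) with $\tilde u\in C([T_\infty,\infty);FH^\rho)$.

For a real function $n(t,x)$ put

$$
B[n](t)=\int_1^\infty \nu^{-3}\,\omega^{-1}\sin(\omega(\nu-1))\,\big[n(t/\nu,\cdot/\nu)\big]\,d\nu .
$$

If $n$ does not depend on time, neither does $B[n]$. Given $u_0\in FH^\rho$, define

$$
b=B[|Fu_0|^2],\qquad w(t)=F^{-1}\,t^{-ib}\,F\tilde u(t), \tag{2}
$$

where $t^{\pm ib}$ denotes multiplication by $e^{\pm ib\log t}$.

**Theorem.** *Let $\rho>1$ and $0<\eta<\frac18\min(\rho-1,\frac12)$.*

**(1)** *For every $r>0$ there are $T_\infty\ge1$ and $C$ with the following property. If $\|u_0\|_{FH^\rho}\le r$, there is exactly one solution on $[T_\infty,\infty)$ such that $w(t)\to u_0$ in $FH^\rho$ as $t\to\infty$. Moreover $w\in C([T_\infty,\infty);FH^\rho)$, the map $u_0\mapsto w$ is continuous from this ball to $L^\infty([T_\infty,\infty);FH^\rho)$, and*

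$$
\|\tilde u(t)\|_{FH^\rho}\le C(1+\log t)^\rho .
$$

**(2)** *Let $T_\infty>0$, and let $u$ be a solution on $[T_\infty,\infty)$ with $\|\tilde u(t)\|_{FH^\rho}=O(t^\eta)$. Then there is $u_0\in FH^\rho$ such that $w$, defined by (2), belongs to $C([T_\infty,\infty);FH^\rho)$ and tends to $u_0$ in $FH^\rho$.*

**(3)** *If $u_1,u_2$ are as in Part (2) and $u_1(t)-u_2(t)\to0$ in $L^2$ as $t\to\infty$, then $u_1=u_2$.*

### 1.2. Previous results

Ginibre and Velo constructed large data modified wave operators for this system in [3], with a loss of regularity. For the long range Hartree equation, Nakanishi [8] removed the analogous loss, using a parametrization of the form (2) and the local conservation of mass.

Ginibre and Velo then adapted his method to (1). Their result [4, Proposition 1.1] is the theorem above for $1<\rho<3/2$, with the bound $(1+|\log t|)^2$ in Part (1) and a polylogarithmic growth assumption in Parts (2) and (3). I know of no other proof of it.

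For Hartree equations they later gave a simpler alternative to Nakanishi's method [5]. It uses a frequency-truncated phase, a magnetic Laplacian and a commutator estimate in Besov spaces. The recent large data results [6, 9] concern power nonlinearities and give convergence in a weaker norm than that of the data.

### 1.3. What is new

The proofs in [4, 5, 8] rest on an $H^\rho$ energy inequality for a renormalized amplitude, with a coefficient that is integrable up to the singular time. Such an inequality must exhibit the cancellation between potential and phase at top regularity.

We use that cancellation only in $L^2$, where we can afford to lose derivatives. After the inversion $t\mapsto1/t$, fix a dyadic frequency $N$ and cut time at $\tau=N^{-k}$, with $k$ large.

* For $t\le\tau$, the amplitude moves in $L^2$ by at most a power of $\tau$. This is as small a power of $N$ as we wish.
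* For $t\ge\tau$, the singularity costs only $\int_\tau^1dt/t=k\log N$. The Schrödinger flow and the phase can then be treated *separately*. Each almost preserves the mass at frequency $N$, because a commutator gains a power of $N$.

Thus the $L^2$ norm of the $N$-th dyadic piece changes by $O(N^{-\rho-\varepsilon})$ over the whole time interval (Proposition 4). Boundedness in $H^\rho$, strong convergence, continuous dependence and the converse all come from this estimate.

This removes the following ingredients of [4]:

* the top-order energy estimate (Proposition 3.2 there);
* the comparison of two renormalized equations with different phases (Lemma 5.1 there);
* the fractional Leibniz rule in $L^p$, the trilinear commutator estimate and the Besov composition estimate (Lemmas 2.2, 2.4 and 2.9 there, stated without proof).

All the product, commutator and phase estimates that we need are proved in Section 2. At no extra cost we obtain all $\rho>1$, the exponent $\rho$ in Part (1), and the weaker growth assumption in Parts (2) and (3).

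Several ideas are borrowed. The reduction in §2.3 and the scheme of a linear problem followed by a contraction are those of [3, 4]. Lemma 6 is Nakanishi's use of local mass conservation, with the dyadic summation in time of [4]. Estimate (13) is Cook's method [2]. Polynomial growth bounds from a smoothing commutator, as in Lemma 3, are familiar from [1, 7]. Following dyadic pieces individually is in the spirit of frequency envelopes [10].

## 2. Preliminaries

Write $\|\cdot\|_a$ for the norm of $H^a(\mathbb R^3)$ and $\|\cdot\|=\|\cdot\|_0$. Put

$$
\delta=8\eta,\qquad \sigma=\rho-\tfrac12,\qquad \ell(t)=1+|\log t| ,
$$

so that $0<\delta<\min(\rho-1,\frac12)$. Implicit constants may always depend on $\rho$ and $\eta$.

Let $P_N=\chi_N(-i\nabla)$, $N=1,2,4,\dots$, be the usual inhomogeneous Littlewood–Paley operators. Thus $0\le\chi_N\le1$, $|\nabla\chi_N|\lesssim N^{-1}$, $\langle\xi\rangle\sim N$ on the support of $\chi_N$, and $\|f\|_\rho^2\sim\sum_NN^{2\rho}\|P_Nf\|^2$. For $M\ge1$ define the tail seminorm

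$$
E_M(f)=\Big(\sum_{N>M}N^{2\rho}\|P_Nf\|^2\Big)^{1/2}.
$$

It tends to $0$ as $M\to\infty$ for each $f\in H^\rho$, and

$$
E_M(f)\lesssim\|f\|_\rho\lesssim M^\rho\|f\|+E_M(f). \tag{3}
$$

### 2.1. Products

We recall the standard product law with its proof.

**Lemma 1.** *If $a_1+a_2\ge0$, $a\le\min(a_1,a_2)$ and $a<a_1+a_2-\frac32$, then $\|fg\|_a\lesssim\|f\|_{a_1}\|g\|_{a_2}$.*

*Proof.* Put $a_3=-a$. The hypotheses say that $a_i+a_j\ge0$ for $i\ne j$ and that $m=a_1+a_2+a_3>\frac32$. By duality we must show, for $h_j\ge0$, that

$$
\iint_{\xi_1+\xi_2+\xi_3=0}\ \prod_{j=1}^3\langle\xi_j\rangle^{-a_j}h_j(\xi_j)\,d\xi_1d\xi_2\lesssim\prod_{j=1}^3\|h_j\| .
$$

By symmetry, consider the region where $|\xi_1|$ is smallest. There $\langle\xi_2\rangle\sim\langle\xi_3\rangle\ge\langle\xi_1\rangle$, so the weight is $O(\langle\xi_1\rangle^{-m})$, and $\langle\xi_1\rangle^{-m}\in L^2$. Apply Cauchy–Schwarz in $\xi_2$ and then in $\xi_1$. ∎

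In particular,

$$
\|fg\|_{\sigma+\delta}\lesssim\|f\|_\rho\|g\|_\rho,\qquad \|fg\|_{\sigma+\delta-2}\lesssim\|f\|_\rho\|g\|_{\rho-2}. \tag{4}
$$

### 2.2. Potentials

Let $X$ be the space of real functions $b$ with $\hat b\in L^1$ and $\|b\|_X:=\|\nabla b\|_\sigma<\infty$. Since $\sigma>\frac12$, Cauchy–Schwarz gives $\|b\|_{L^\infty}\lesssim\|\hat b\|_{L^1}\lesssim\|b\|_X$. The map $\omega^{-1}$ is an isometry from real $H^\sigma$ onto $X$, so $X$ is a Banach space.

**Lemma 2.** *For $b\in X$ and $f\in H^\rho$,*

$$
\|[P_N,b]f\|\lesssim N^{-\rho-\delta}\|b\|_X\|f\|_\rho, \tag{5}
$$

$$
\|bf\|_\rho\lesssim\|b\|_X\|f\|_\rho,\qquad \|e^{ib}f\|_\rho\lesssim(1+\|b\|_X)^\rho\|f\|_\rho. \tag{6}
$$

*Proof.* Up to a constant, the Fourier transform of $[P_N,b]f$ is

$$
\int\big(\chi_N(\xi)-\chi_N(\xi-\zeta)\big)\,\hat b(\zeta)\hat f(\xi-\zeta)\,d\zeta .
$$

The difference of symbols is $O(|\zeta|/N)$, and it vanishes unless $N\lesssim\langle\zeta\rangle+\langle\xi-\zeta\rangle$. It is therefore bounded by a constant times

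$$
N^{-\rho-\delta}\,|\zeta|\,\big(\langle\zeta\rangle^{\rho-1+\delta}+\langle\xi-\zeta\rangle^{\rho-1+\delta}\big).
$$

Replace $\hat b,\hat f$ by their moduli, which does not change the norms. The two resulting terms are controlled by the cases $H^{1/2-\delta}\cdot H^\rho\subset L^2$ and $H^\sigma\cdot H^{1-\delta}\subset L^2$ of Lemma 1. This proves (5).

The first bound in (6) follows by writing $P_N(bf)=bP_Nf+[P_N,b]f$ and summing over $N$.

For the second bound, we show that $e^{ib}$ has norm $O((1+\|b\|_X)^a)$ on $H^a$ for $0\le a\le\rho$. This is clear for $a=0$. For $1\le a\le\rho$, Lemma 1 gives $\|f\nabla b\|_{a-1}\lesssim\|b\|_X\|f\|_a$. The identity

$$
\nabla(e^{ib}f)=e^{ib}(\nabla f+if\nabla b)
$$

then shows that the claim for $a-1$ implies the claim for $a$. So it holds for $a=1$, then for $0\le a\le1$ by interpolation, and then for all $a\le\rho$ by steps of one. ∎

### 2.3. Inversion of time

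For $\nu\ge1$, the dilation $h\mapsto h(\cdot/\nu)$ has norm at most $\nu^{3/2}$ on $H^\sigma$. Hence

$$
\|B[n](t)\|_X\le\int_1^\infty\nu^{-3/2}\|n(t/\nu)\|_\sigma\,d\nu. \tag{7}
$$

By (4), $f\mapsto B[|f|^2]$ is therefore continuous from $H^\rho$ to $X$, with $\|B[|f|^2]\|_X\lesssim\|f\|_\rho^2$.

Put $T=1/T_\infty$, and define $\psi$ on $(0,T]$ by the pseudoconformal inversion

$$
u(t,x)=(it)^{-3/2}e^{i|x|^2/2t}\,\overline{\psi(1/t,x/t)} .
$$

Equivalently, $\overline{F\tilde u(t)}=U(-1/t)\psi(1/t)$. The substitution $t'=\nu t$ in (1) gives $A(t,x)=t^{-1}B[|\psi|^2](1/t,x/t)$. So (1) becomes

$$
i\partial_t\psi+\tfrac12\Delta\psi=-t^{-1}V\psi,\qquad \psi\in C((0,T];H^\rho), \tag{8}
$$

together with

$$
V=B[|\psi|^2]. \tag{9}
$$

Put $f=\overline{Fu_0}$, so that $b=B[|f|^2]$, and define the *amplitude*

$$
v(t)=t^{-ib}U(-t)\psi(t). \tag{10}
$$

Then $\overline{Fw(t)}=v(1/t)$. Thus $w$ is continuous and tends to $u_0$ in $FH^\rho$ exactly when $v\in C([0,T];H^\rho)$ with $v(0)=f$.

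The inversion preserves $L^2$ distances, and $\|\tilde u(t)\|_{FH^\rho}=\|\psi(1/t)\|_\rho$. The growth assumption in Parts (2) and (3) reads $\|\psi\|_{Z_T}<\infty$, where

$$
\|\psi\|_{Z_t}=\sup_{0<s\le t}s^\eta\|\psi(s)\|_\rho .
$$

By (6), this condition also holds whenever $v$ is bounded in $H^\rho$, as it is in Part (1). Under this condition, (4), (7) and dominated convergence give $B[|\psi|^2]\in C((0,T];X)$, because $2\eta<\frac12$. In particular, $A$ is well defined in all three parts of the theorem.

## 3. The linear problem

### 3.1. Away from the singularity

Let $I$ be a compact interval, $\kappa\in\mathbb R$ and $W\in C(I;X)$. By (6), $W(t)$ is bounded on $H^\rho$. It is also bounded and self-adjoint on $L^2$. The Dyson series therefore gives a propagator for

$$
\partial_tg=i\kappa\Delta g+iWg \tag{11}
$$

which is unitary on $L^2$ and strongly continuous on $H^\rho$. Put $p=1+\rho/\delta$.

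**Lemma 3.** *Let $g\in C(I;H^\rho)$ solve (11), and let $L=1+\int_I\|W(t)\|_X\,dt$. For all $s,t\in I$,*

$$
\|g(t)\|_\rho\lesssim L^p\|g(s)\|_\rho,\qquad
\big|\,\|P_Ng(t)\|-\|P_Ng(s)\|\,\big|\lesssim L^pN^{-\rho-\delta}\|g(s)\|_\rho .
$$

*Proof.* Let $m=\max_I\|g\|_\rho$. The function $P_Ng$ solves (11) with the source term $i[P_N,W]g$. By unitarity and (5),

$$
\big|\,\|P_Ng(t)\|-\|P_Ng(s)\|\,\big|\lesssim LN^{-\rho-\delta}m .
$$

Summing over $N>M$ gives $E_M(g(t))\le E_M(g(s))+CLM^{-\delta}m$. By (3) and conservation of the $L^2$ norm,

$$
m\le C_0M^\rho\|g(s)\|_\rho+C_0LM^{-\delta}m
$$

for some $C_0\ge1$. The choice $M=(2C_0L)^{1/\delta}$ gives $m\lesssim L^{\rho/\delta}\|g(s)\|_\rho$. Both claims follow. ∎

### 3.2. The key estimate

Let $\mathcal V_K$ be the set of $V\in C([0,T];X)$ such that

$$
\|V(0)\|_X\le K,\qquad \|V(t)-V(0)\|_X\le Kt^\eta ,
$$

with the topology of $C([0,T];X)$. In the rest of Section 3 we study the linear equation (8) for a given $V\in\mathcal V_K$, and we define the amplitude (10) with $b=V(0)$. Constants may depend on $K$ and on $\max(T,1)$. In particular they are uniform for $T\le1$.

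Let $S(t,s)$, $0<s,t\le T$, be the propagator of (8). The amplitude evolves by the $L^2$-unitary propagator

$$
R(t,s)=t^{-ib}\,U(-t)\,S(t,s)\,U(s)\,s^{ib}. \tag{12}
$$

**Proposition 4.** *For $0<s,t\le T$, $f\in H^\rho$ and every $N$,*

$$
\|R(t,s)f-f\|\lesssim\max(s,t)^{\eta/2}\|f\|_\rho, \tag{13}
$$

$$
\big|\,\|P_NR(t,s)f\|-\|P_Nf\|\,\big|\lesssim N^{-\rho-\delta/2}\|f\|_\rho. \tag{14}
$$

*Proof.* The amplitude satisfies $\partial_tv=iG(t)v$, where

$$
G(t)=t^{-1}\,t^{-ib}\,U(-t)\big(V(t)U(t)-U(t)b\big)\,t^{ib}.
$$

Write

$$
VU-Ub=(V-b)U+b(U-1)-(U-1)b ,
$$

and use (6) together with $\|(U(t)-1)h\|\lesssim t^{1/2}\|h\|_1$. This gives

$$
\|G(t)f\|\lesssim t^{-1}(t^\eta+t^{1/2})\,\ell(t)^\rho\|f\|_\rho\lesssim t^{\eta/2-1}\|f\|_\rho .
$$

Integrating $\partial_sR(t,s)f=-iR(t,s)G(s)f$ proves (13).

To prove (14), fix $N$ and define $\tau\in(0,1]$ by $\tau^{\eta/2}=N^{-\rho-\delta}$. If $s,t\le\tau$, then (14) follows from (13). Otherwise $\tau<T$, and we put

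$$
s'=\max(s,\tau),\qquad t'=\max(t,\tau),\qquad g=R(t',s')f .
$$

Consider the five factors of $R(t',s')$ in (12). The two free propagators preserve $\|\cdot\|_\rho$ and $\|P_N\cdot\|$. The other three are propagators of (11): take $\kappa=\frac12$, $W=V/t$ for $S$, and $\kappa=0$, $W=b$ for the phases. Since $s',t'\in[\tau,T]$, each of the three has $L\lesssim\log 2N$. Three applications of Lemma 3 give

$$
\|g\|_\rho\lesssim(\log2N)^{3p}\|f\|_\rho,\qquad
\big|\,\|P_Ng\|-\|P_Nf\|\,\big|\lesssim(\log2N)^{3p}N^{-\rho-\delta}\|f\|_\rho .
$$

Next,

$$
R(t,s)f-g=R(t,s')\big(R(s',s)-1\big)f+\big(R(t,t')-1\big)g .
$$

Each of $R(s',s)$ and $R(t,t')$ either is the identity or has both time arguments at most $\tau$. By (13) and unitarity,

$$
\|R(t,s)f-g\|\lesssim\tau^{\eta/2}\big(\|f\|_\rho+\|g\|_\rho\big)\lesssim(\log2N)^{3p}N^{-\rho-\delta}\|f\|_\rho .
$$

Since $(\log2N)^{3p}\lesssim N^{\delta/2}$, this proves (14). ∎

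### 3.3. The linear problem with data at time zero

**Corollary 5.** *Let $V\in\mathcal V_K$.*

**(i)** *For each $f\in H^\rho$, equation (8) has exactly one solution whose amplitude belongs to $C([0,T];H^\rho)$ and has $v(0)=f$. The map $(V,f)\mapsto v$ is continuous from $\mathcal V_K\times H^\rho$ to $C([0,T];H^\rho)$. Moreover,*

$$
\|\psi(t)\|_\rho\lesssim\ell(t)^\rho\|f\|_\rho,\qquad \lim_{t\to0}\|\psi(t)-t^{ib}f\|=0. \tag{15}
$$

*In particular $|\psi(t)|^2\to|f|^2$ in $L^1$. We call $f$ the datum of $\psi$.*

**(ii)** *Every solution of (8) arises in this way.*

**(iii)** *Let $\psi_1,\psi_2$ have potentials $V_1,V_2\in\mathcal V_K$ and data $f_1,f_2$. If $\|\psi_1(t)-\psi_2(t)\|\to0$ as $t\to0$, then*

$$
\|\psi_1-\psi_2\|_{Z_t}\lesssim\|f_2\|_\rho\int_0^t\ell(s)^{p+\rho}\,\|V_1(s)-V_2(s)\|_X\,\frac{ds}s. \tag{16}
$$

*Proof.* Summing (14) over $N$ gives, uniformly in $s$ and $t$,

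$$
\|R(t,s)f\|_\rho\lesssim\|f\|_\rho,\qquad E_M(R(t,s)f)\le E_M(f)+CM^{-\delta/2}\|f\|_\rho. \tag{17}
$$

(i) For $0<\tau\le T$, define $v_\tau\in C([0,T];H^\rho)$ by $v_\tau(t)=R(\max(t,\tau),\tau)f$. Let $\tau'<\tau$. By (13),

$$
\|v_\tau(t)-v_{\tau'}(t)\|\lesssim\tau^{\eta/2}\|f\|_\rho
$$

for $t\le\tau$, and the left side is constant for $t\ge\tau$. By (3) and (17),

$$
\sup_t\|v_\tau(t)-v_{\tau'}(t)\|_\rho\lesssim\big(M^\rho\tau^{\eta/2}+M^{-\delta/2}\big)\|f\|_\rho+E_M(f).
$$

Choose $M$ large and then $\tau$ small. We see that $v_\tau$ converges in $C([0,T];H^\rho)$ as $\tau\to0$, uniformly in $V\in\mathcal V_K$. The limit satisfies $v(0)=f$, $\|v(t)\|_\rho\lesssim\|f\|_\rho$, and $v(t)=R(t,s)v(s)$ for $s,t>0$. It is unique because the $L^2$ distance between two solutions is constant.

For fixed $\tau$, the operator $G(t)$ depends continuously on $V$ in the operator norm of $H^\rho$, uniformly for $t\in[\tau,T]$, by (6). Hence $v_\tau$ depends continuously on $V$, and so does the uniform limit $v$. Since $f\mapsto v$ is linear and bounded uniformly in $V$, the continuity is joint.

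Finally, (15) follows from (6) and

$$
\psi(t)-t^{ib}f=U(t)t^{ib}(v(t)-f)+(U(t)-1)t^{ib}f ,
$$

where the last term is $O(t^{1/2}\ell(t)^\rho)$ in $L^2$.

(ii) By (17), the amplitude $v(t)=R(t,T)v(T)$ is bounded in $H^\rho$. By (13) applied to $v(s)$, it is then Cauchy in $L^2$ as $t\to0$. Its limit $f$ lies in $H^\rho$ by Fatou's lemma. The $L^2$ distance from $v$ to the amplitude with datum $f$ is constant and tends to $0$, so the two coincide.

(iii) Let $S_1$ be the propagator for $V_1$. Duhamel's formula gives

$$
(\psi_1-\psi_2)(t)=S_1(t,\varepsilon)(\psi_1-\psi_2)(\varepsilon)+i\int_\varepsilon^tS_1(t,s)\,(V_1-V_2)(s)\,\psi_2(s)\,\frac{ds}s .
$$

The first term tends to $0$ in $L^2$ as $\varepsilon\to0$. By Lemma 3, $S_1(t,s)$ has norm $O(\ell(s)^p)$ on $H^\rho$ for $s\le t$. Estimating the integral in $H^\rho$ by (6) and (15) gives (16). ∎

## 4. The potential generated by a solution

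A real potential drops out of the equation for $|\psi|^2$. This supplies the small factor needed for large data.

**Lemma 6.** *For $j=1,2$, let $\psi_j$ solve (8) with some $V_j\in C((0,T];X)$, and assume $\|\psi_j\|_{Z_T}<\infty$. Then $n=|\psi_1|^2-|\psi_2|^2$ extends to an element of $C([0,T];H^\sigma)$. Moreover $B[n]\in C([0,T];X)$, $B[n](0)=B[n(0)]$, and*

$$
\|B[n](t)-B[n](0)\|_X\lesssim t^{2\eta}\big(\|\psi_1\|_{Z_t}+\|\psi_2\|_{Z_t}\big)\|\psi_1-\psi_2\|_{Z_t}. \tag{18}
$$

*The constant depends only on $\rho$ and $\eta$. The choice $\psi_2=0$ is allowed.*

*Proof.* Write the right side of (18) as $t^{2\eta}D(t)$. The function $D$ is nondecreasing. By (8), $\psi_j\in C^1((0,T];H^{\rho-2})$, so (4) justifies the identity

$$
\partial_t|\psi_j|^2=-\operatorname{Im}(\bar\psi_j\Delta\psi_j).
$$

Subtracting and using (4) again,

$$
\|n(t)\|_{\sigma+\delta}+\|\partial_tn(t)\|_{\sigma+\delta-2}\lesssim t^{-2\eta}D(t).
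$$

For $t/2\le s\le t$, interpolation and $\delta=8\eta$ give

$$
\|n(t)-n(s)\|_\sigma\le\|n(t)-n(s)\|_{\sigma+\delta}^{1-\delta/2}\,\|n(t)-n(s)\|_{\sigma+\delta-2}^{\delta/2}\lesssim t^{\delta/2-2\eta}D(t)=t^{2\eta}D(t).
$$

Summing over the intervals $[2^{-k-1}t,2^{-k}t]$ extends the bound $\|n(t)-n(s)\|_\sigma\lesssim t^{2\eta}D(t)$ to all $0<s\le t$. Hence $n$ has a limit $n(0)$ in $H^\sigma$, and the bound also holds for $s=0$. Now apply (7) to $n-n(0)$. ∎

## 5. Proof of the theorem

We use the reformulation of §2.3.

### Part (2)

Let $\psi$ solve (8) and (9), with $\|\psi\|_{Z_T}<\infty$. By Lemma 6 with $\psi_2=0$, the potential $V=B[|\psi|^2]$ belongs to $\mathcal V_K$ for some $K$. By Corollary 5(ii), the amplitude formed with $b=V(0)$ belongs to $C([0,T];H^\rho)$.

Put $f=v(0)$. Since $|\psi(t)|^2\to|f|^2$ in $L^1$, the limit density in Lemma 6 is $|f|^2$. Thus $b=B[|f|^2]$, which is the phase required in (2).

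### Part (3)

Let $\psi_1,\psi_2$ be two such solutions, with $\|\psi_1(t)-\psi_2(t)\|\to0$. As above, $V_1,V_2\in\mathcal V_K$ for some $K$. The $L^2$ norms are conserved, so $|\psi_1|^2-|\psi_2|^2\to0$ in $L^1$. Therefore $V_1(0)=V_2(0)$.

Put $y(t)=\|\psi_1-\psi_2\|_{Z_t}$, a bounded function. With constants depending on the two solutions, (18) gives $\|V_1(t)-V_2(t)\|_X\lesssim t^{2\eta}y(t)$. Then (16) gives

$$
y(t)\lesssim\int_0^ts^{2\eta-1}\ell(s)^{p+\rho}\,y(s)\,ds .
$$

The kernel is integrable, so $y=0$ on all of $(0,T]$ by Gronwall's inequality.

### Part (1)

*Uniqueness.* Suppose two solutions have amplitudes tending to the same $f$ in $H^\rho$, both formed with $b=B[|f|^2]$. Their $Z_T$ norms are finite by (6), and $\|\psi_1(t)-\psi_2(t)\|=\|v_1(t)-v_2(t)\|\to0$. By Part (3) they coincide.

*Existence.* Let $T\le1$ and $\|f\|_\rho\le r$. Constants below depend on $r$ but not on $T$. Consider the complete metric space

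$$
\mathcal Q=\Big\{q\in C([0,T];X):\ \|q\|_*:=\sup_{0<t\le T}t^{-\eta}\|q(t)\|_X\le1\Big\}.
$$

For $q\in\mathcal Q$, the potential $B[|f|^2]+q$ lies in $\mathcal V_K$, with $K=K(r)$. Let $\psi_{f,q}$ be the solution of (8) with this potential and datum $f$, given by Corollary 5(i). Define

$$
\Phi_f(q)=B[|\psi_{f,q}|^2]-B[|f|^2].
$$

By (15), $\|\psi_{f,q}\|_{Z_T}\le C$ and the limit density of $\psi_{f,q}$ is $|f|^2$. So Lemma 6 gives, for any two such pairs $(f,q)$ and $(f',q')$,

$$
\|\Phi_f(q)\|_*\le CT^\eta,\qquad \|\Phi_f(q)-\Phi_{f'}(q')\|_*\le CT^\eta\,\|\psi_{f,q}-\psi_{f',q'}\|_{Z_T}. \tag{19}
$$

If $f'=f$, the difference of the two solutions tends to $0$ in $L^2$ by (15). Hence (16) applies and gives

$$
\|\psi_{f,q}-\psi_{f,q'}\|_{Z_T}\le C\|q-q'\|_* .
$$

Fix $T=T(r)$ so small that every $\Phi_f$ maps $\mathcal Q$ into itself with Lipschitz constant at most $\frac12$. Let $q_f$ be its fixed point. Then $\psi_{f,q_f}$ solves (8) and (9), and its amplitude belongs to $C([0,T];H^\rho)$ with $v(0)=f$. The logarithmic bound of the theorem is (15).

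*Continuity.* Let $f_k\to f$ in $H^\rho$, with $\|f_k\|_\rho\le r$, and put $q=q_f$. Then $B[|f_k|^2]\to B[|f|^2]$ in $X$. By Corollary 5(i) and (6), $\psi_{f_k,q}\to\psi_{f,q}$ in $H^\rho$, uniformly on each interval $[\tau,T]$ with $\tau>0$. By (15),

$$
t^\eta\|\psi_{f_k,q}(t)-\psi_{f,q}(t)\|_\rho\le Ct^\eta\ell(t)^\rho ,
$$

which tends to $0$ with $t$, uniformly in $k$. So $\psi_{f_k,q}\to\psi_{f,q}$ in $Z_T$. The contraction property and (19) now give

$$
\|q_{f_k}-q_f\|_*\le2\,\|\Phi_{f_k}(q)-\Phi_f(q)\|_*\longrightarrow0 .
$$

Thus both the potentials and the data of the nonlinear solutions converge. By Corollary 5(i), their amplitudes converge in $C([0,T];H^\rho)$. This is the asserted continuity of $u_0\mapsto w$, and the theorem is proved. ∎
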